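\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Every connected subcubic graph except the Petersen graph\\ is packing $(1,2^5)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is packing $(1,2^k)$-colorable if its vertices can be split into one independent set and $k$ further sets, in each of which any two vertices are at distance at least $3$. Gastineau and Togni showed that $k=6$ suffices for subcubic graphs, and asked whether the Petersen graph is the only obstruction to $k=5$. Liu and Wang proved, with the help of a computer, that $k=5$ suffices for subcubic planar graphs, and conjectured a positive answer in general.

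We prove this conjecture: a subcubic graph is packing $(1,2^5)$-colorable if and only if none of its components is the Petersen graph. The proof uses no computer. The number five cannot be lowered even if finitely many more exceptions are allowed, since infinitely many connected cubic planar graphs are not packing $(1,2^4)$-colorable.

\vspace{3mm}\emph{Keywords}: packing coloring, square coloring, cubic graphs, Petersen graph, critical graphs.
\end{abstract}

\section{Introduction}

A set of vertices is an \emph{$i$-packing} if any two of its members are at distance more than $i$. Given positive integers $s_1\le\dots\le s_k$, a \emph{packing $(s_1,\ldots,s_k)$-coloring} of a graph divides its vertices into $k$ classes, the $i$th of which is an $s_i$-packing. Exponents denote repeated entries. The notion goes back to the work of Goddard et al.~\cite{GHHHR} on broadcast colorings and to Goddard and Xu~\cite{GX}.

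Proper $k$-colorings are packing $(1^k)$-colorings. Packing $(2^k)$-colorings of $G$ are proper $k$-colorings of the square $G^2$, in which two vertices are adjacent when their distance in $G$ is one or two. Cranston and Kim~\cite{CK} proved that connected subcubic graphs other than the Petersen graph are packing $(2^8)$-colorable. For subcubic planar graphs seven colors suffice, by Thomassen~\cite{T} and Hartke, Jahanbekam, and Thomas~\cite{HJT}.

Gastineau and Togni~\cite{GT} studied mixed sequences, and showed that all subcubic graphs are packing $(1^2,2^3)$-colorable and packing $(1,2^6)$-colorable. The first result was improved by Liu, Zhang, and Zhang~\cite{LZZ}. Recently Hou, Liu, and Wang~\cite{HLW} proved that the Petersen graph is the only connected subcubic graph without a packing $(1^2,2^2)$-coloring.

For the second result, Gastineau and Togni asked whether the Petersen graph is the only one that needs six $2$-packings. Five were shown to suffice for cubic Halin graphs by Tarhini and Togni~\cite{TT}. Mortada and Togni~\cite{MT} proved the same for subcubic graphs whose heavy vertices (vertices with three neighbours of degree three) form an independent set. The result closest to ours is the following, which was obtained by discharging and a computer check of reducible configurations.

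\begin{theorem}[Liu and Wang~\cite{LW}]\label{planar}
All subcubic planar graphs admit a packing $(1,2^5)$-coloring.
\end{theorem}

Liu and Wang also conjectured a positive answer to the question of Gastineau and Togni.

\begin{conj}[Liu and Wang~\cite{LW}]\label{conj}
The Petersen graph is the only connected subcubic graph with no packing $(1,2^5)$-coloring.
\end{conj}

Graphs are finite and simple, and $u\sim v$ means that $u$ and $v$ are adjacent in $G$. We write $N(u)$ and $N[u]$ for the open and closed neighbourhoods of $u$. For $F\subseteq V(G)$, we let $N(F)$ be the set of vertices outside $F$ that have a neighbour in $F$. The subgraph of $G^2$ induced by $F$ is $G^2[F]$, so its edges are determined by distances in the whole of $G$.

\section{Main result and sharpness example}

We prove Conjecture~\ref{conj}. This removes planarity from Theorem~\ref{planar}, and also gives a proof of that theorem by hand.

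\begin{theorem}\label{main}
Every connected subcubic graph other than the Petersen graph is packing $(1,2^5)$-colorable.
\end{theorem}

The exception is necessary~\cite{GT}: an independent set of the Petersen graph misses at least six vertices, and no two of them can lie in the same $2$-packing.

Liu and Wang~\cite{LW} found a cubic planar graph that is not packing $(1,2^4)$-colorable, and obtained an infinite family by taking disjoint copies. Their gadget also yields infinitely many connected examples. Hence no finite list of exceptions allows us to replace $(1,2^5)$ by $(1,2^4)$ in Theorem~\ref{main}.

\begin{example}
Let $G_1$ be the triangular prism with one of the edges between its two triangles subdivided once. Let $T$ be a tree in which every degree is $1$ or $5$. Replace each leaf of $T$ by a copy of $G_1$ and each other vertex by a $5$-cycle, attaching the edges of $T$ to distinct vertices of degree two of these pieces. The resulting connected cubic planar graph is not packing $(1,2^4)$-colorable.
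\end{example}

\begin{proof}
Suppose it is, and let $I$ be the independent class. Each piece has diameter two, so at most four of its vertices lie outside $I$. Thus $I$ contains a vertex of each $5$-cycle and three vertices of each copy of $G_1$. One of the latter is the subdividing vertex, since $I$ meets each triangle at most once. So $I$ contains at least $|V(T)|$ ends of the $|V(T)|-1$ edges of $T$, and is not independent.
\end{proof}

\section{Reducible configurations}

As in~\cite{LW}, a \emph{good coloring} is a packing $(1,2^5)$-coloring, with color $1$ on the independent set and the \emph{$2$-colors} $A,B,C,D,E$ on the $2$-packings. From now on, $G$ is a counterexample to Theorem~\ref{main} with the fewest vertices.

We look for a maximal independent set $I$ such that $G^2-I$ is $5$-colorable. Mortada and Togni~\cite{MT} applied Brooks' theorem to this graph in a class where $I$ can be chosen to make its maximum degree at most five, and a similar auxiliary graph is used in~\cite{LZZ,HLW}. In general $G^2-I$ has vertices of degree six, so we control only the degrees in its $6$-critical subgraphs. The tool for this is what we call a safe set. In this section we exclude two subgraphs and then show that $G$ has a nonempty safe set. In Section~\ref{sec:proof} we show that a maximal safe set leads to the required $I$.

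We use two classical results.

\begin{theorem}[Brooks~\cite{B}]\label{brooks}
A connected graph of maximum degree at most five is $5$-colorable unless it is $K_6$.
\end{theorem}

\begin{theorem}[Gallai~\cite{Ga}]\label{gallai}
Suppose that $H$ is not $5$-colorable but $H-v$ is $5$-colorable for every vertex $v$. Then each block of the subgraph induced by the vertices of degree five is a complete graph or an odd cycle.
\end{theorem}

\subsection{Two exceptional subgraphs}

The first lemma is a variant of~\cite[Lemma 6]{LW}.

\begin{lemma}\label{flip}
If a subcubic graph has a good coloring, then it has one in which no vertex of degree at most two is colored $1$.
\end{lemma}

\begin{proof}
Take a good coloring with as few such vertices as possible, and suppose that $w$ is one. Uncolor $w$. Consider its neighbours $u$ in turn, and recolor $u$ with $1$ if $u$ has degree three and currently has no neighbour colored $1$. Now each set $N[u]\setminus\{w\}$ with $u\in N(w)$ carries at most two $2$-colors. So some $2$-color is available for $w$, contrary to the choice of the coloring.
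\end{proof}

We define two graphs, each with exactly three vertices $x_1,x_2,x_3$ of degree two.
\begin{itemize}
\item $P^-$ consists of a $6$-cycle $v_1\ldots v_6$ and vertices $x_1,x_2,x_3$, where $x_i$ is adjacent to $v_i$ and $v_{i+3}$. It is the Petersen graph minus a vertex.
\item $H^-$ is obtained from the complete graph on $c_1,\ldots,c_4$ by subdividing each edge $c_ic_j$ with a vertex $y_{ij}$, and adding $x_1,x_2,x_3$ with neighbourhoods $\{y_{12},y_{34}\}$, $\{y_{13},y_{24}\}$, $\{y_{14},y_{23}\}$ respectively. It is the Heawood graph minus a vertex, and is bipartite.
\end{itemize}

\begin{lemma}\label{exceptional}
Neither $P^-$ nor $H^-$ is an induced subgraph of $G$.
\end{lemma}

\begin{proof}
Let $X$ be an induced copy of one of them, and let $g_i$ be the neighbour of $x_i$ outside $X$. If there is none, we attach a new leaf $g_i$ to $x_i$ and color the enlarged graph instead. The $g_i$ need not be distinct. Delete $V(X)$ to obtain $G'$. Each component of $G'$ is smaller than $G$ and is not cubic. By minimality and Lemma~\ref{flip}, $G'$ has a good coloring $f$ in which $g_1,g_2,g_3$ have $2$-colors.

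Restoring $X$ creates no new path of length at most two between vertices of $G'$. The vertices of $G'$ within distance two of $x_i$ are those of $N_{G'}[g_i]$. For a neighbour of $x_i$ in $X$ the only such vertex is $g_i$, and for the other vertices of $X$ there is none.

We will use the following adjustment. If three $2$-colors appear on $N_{G'}[g_1]$, then $g_1$ has degree two in $G'$, so $g_1\notin\{g_2,g_3\}$, and we recolor $g_1$ with $1$. Whether or not this happens, some $2$-color, which we name $E$, is then missing from $N_{G'}[g_1]\cup\{g_2,g_3\}$.

\textbf{Case 1:} $X=H^-$. Make the adjustment, and name the other colors so that $f(g_2)=D$ and $f(g_3)\in\{A,D\}$. Give color $1$ to $x_2,x_3,y_{12},y_{34}$. Color $c_1,c_2,c_3,c_4,x_1$ with $A,B,C,D,E$, and $y_{24},y_{13},y_{14},y_{23}$ with $A,B,C,E$.

\textbf{Case 2:} $X=P^-$, and $f(g_1),f(g_2),f(g_3)$ are not all equal. By symmetry, $f(g_2)\ne f(g_3)$. Make the adjustment, and name the other colors so that $f(g_2)=D$ and $f(g_3)=A$. Give color $1$ to $x_2,x_3,v_1,v_4$, and color $v_2,v_5,v_3,v_6,x_1$ with $A,B,C,D,E$.

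\textbf{Case 3:} $X=P^-$, and $g_1,g_2,g_3$ have the same color, say $E$. They do not all coincide, since $G$ is not the Petersen graph. If two coincide, that vertex has at most three others within distance two in $G'$, so we can change its $2$-color and use Case~2. Hence assume that the $g_i$ are distinct.

If one of them, say $g_1$, has no neighbour colored $1$, recolor it with $1$ and use the coloring of $X$ from Case~2. Otherwise each $g_i$ has at most one neighbour with a $2$-color, so one of $A,B,C,D$, say $A$, appears on no $N_{G'}[g_i]$. The $x_i$ are pairwise at distance three. Color all of them with $A$, color $v_1,v_3,v_5$ with $1$, and color $v_2,v_4,v_6$ with $B,C,D$.

In each case $G$ has a good coloring, a contradiction.
\end{proof}

\subsection{Critical sets and safe sets}

Let $I$ be a maximal independent set of $G$. For $v\notin I$ and $u\in N(v)$, put
\[
S(v,u)=N[u]\setminus(I\cup\{v\}),\qquad R(v)=\bigcup_{u\in N(v)}S(v,u).
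\]
Thus $R(v)$ is the neighbourhood of $v$ in $G^2-I$. Since $I$ meets every closed neighbourhood,
\begin{equation}\label{branch}
|S(v,u)|\le2,\qquad\text{and}\qquad |S(v,u)|\le1\ \text{ if } N(u)\setminus\{v\}\subseteq I.
\end{equation}
We will often use three consequences of~\eqref{branch}. We always have $|R(v)|\le6$. If the component of $v$ in $G-I$ is a single edge, then $|R(v)|\le5$. If that component is a path on three vertices with middle vertex $v$, then $|R(v)|\le4$.

A \emph{critical set} of $I$ is an inclusion-minimal set $K\subseteq V(G)\setminus I$ such that $G^2[K]$ is not $5$-colorable. One exists because $G$ has no good coloring. A vertex $v\in K$ is \emph{low} if $|R(v)\cap K|=5$. The next lemma collects standard properties of critical graphs.

\begin{lemma}\label{critical}
Let $K$ be a critical set of $I$.
\begin{enumerate}
\item[(a)] Every $v\in K$ satisfies $|R(v)\cap K|\ge5$.
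\item[(b)] If an even cycle of $G^2[K]$ consists of low vertices, then these are pairwise at distance at most two in $G$.
\item[(c)] Let $p,q,t\in K$ be distinct, with $p,q$ low, $q,t\in R(p)$ and $t\notin R(q)$. Then $R(q)\not\subseteq R(p)\cup R(t)$.
\item[(d)] If $F\subseteq V(G)\setminus I$ meets $K$, then there are lists $L(v)$, $v\in F$, with $|L(v)|\ge5-|R(v)\setminus F|$, from which $G^2[F]$ cannot be properly colored.
\end{enumerate}
\end{lemma}

\begin{proof}
In any $5$-coloring of $G^2[K\setminus\{v\}]$, all five colors appear on $R(v)\cap K$. This gives (a). Part (b) follows from Theorem~\ref{gallai}, since a cycle lies within one block.

For (c), take a $5$-coloring of $G^2[K\setminus\{p\}]$. The five vertices of $R(p)\cap K$ have distinct colors, so we may give $p$ the color of $q$ and uncolor $q$. Now some $t'\in R(q)\cap K$ has the color of $t$, and $t'\ne t$. Then $t'\notin R(t)$ because the coloring is proper, and $t'\notin R(p)$ because $t$ is the only vertex of that color in $R(p)\cap K$.

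For (d), take a $5$-coloring of $G^2[K\setminus F]$, and let $L(v)$ consist of the colors that do not appear on $R(v)$.
\end{proof}

We use (a) without further mention. Call an independent set $J$ \emph{safe} if, for every maximal independent set $I\supseteq J$ and every critical set $K$ of $I$, each vertex of $J$ has at most two neighbours (in $G$) that lie in $K$.

\begin{lemma}\label{seed}
$G$ has a nonempty safe set.
\end{lemma}

\subsection{Finding a safe set}

This subsection proves Lemma~\ref{seed}. \emph{Throughout it, we suppose that $G$ has no nonempty safe set.} Then $G$ is cubic, since a vertex of degree at most two would form a safe set by itself. Moreover, the following holds.

\begin{quote}
$(*)$\quad If $J$ is a nonempty independent set and each vertex of $J$ has a neighbour in a set $F$, then there are a maximal independent set $I\supseteq J$ and a critical set $K$ of $I$ with $K\cap F\ne\emptyset$.
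\end{quote}

Whenever we apply $(*)$, the symbols $I$, $K$ and $R$ refer to the sets it provides. For a cycle $v_1\ldots v_k$, indices are taken modulo $k$, and $w_i$ denotes the neighbour of $v_i$ off the cycle, if there is one.

\begin{lemma}\label{girth5}
$G$ has no triangle and no $4$-cycle.
\end{lemma}

\begin{proof}
Let $v_1v_2v_3$ be a triangle. If $J=\{w_1,w_2,w_3\}$ is independent, apply $(*)$ with $F=\{v_1,v_2,v_3\}$. Then $|R(v_i)|\le4$ for each $i$, a contradiction. Otherwise, say $w_1\sim w_2$. Apply $(*)$ with $J=\{v_1,w_2\}$ and $F=\{v_2\}$. Now $R(v_2)\subseteq\{v_3,w_3\}\cup(N(w_2)\setminus\{v_2\})$ has at most four vertices, again a contradiction.

Let $v_1v_2v_3v_4$ be a $4$-cycle. If $w_1$ is adjacent to one of $v_3,w_2,w_4$, apply $(*)$ with $J=N(v_1)$ and $F=\{v_1\}$. Then $|R(v_1)|\le4$, a contradiction. Otherwise, for $F=\{v_1,w_1\}$ the set $J=N(F)$ is independent, and we apply $(*)$. We have $R(v_1)\subseteq\{v_3,w_1,w_2,w_4\}$, so $v_1\notin K$. As $|R(w_1)|\le5$ and $v_1\in R(w_1)$, also $w_1\notin K$, a contradiction.
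\end{proof}

Hence cycles of length at most seven are induced, and $N(\{u,v\})$ is independent for every edge $uv$. Also, $N(\{u,v,w\})$ is independent for every path $uvw$ that lies on no $5$-cycle.

\begin{lemma}\label{cycle}
Let $Z$ be an induced cycle and let $X\subseteq V(Z)$ be independent, with $|X|\ge2$. Suppose that each component of $Z-X$ is a path on two or three vertices, and put $F=V(Z)\setminus X$. If $N(F)$ is independent, then the ends of these paths are pairwise at distance at most two.
\end{lemma}

\begin{proof}
Apply $(*)$ with $J=N(F)$. The paths are components of $G-I$, so no middle vertex of a path lies in $K$. For each end $v$, the set $R(v)$ has at most five vertices that are not middle vertices. So if $v\in K$, then $v$ is low and every end in $R(v)$ lies in $K$. The ends, in their order on $Z$, form a cycle of length $2|X|$ in $G^2$, and one of them lies in $K$. Therefore all are low vertices of $K$, and Lemma~\ref{critical}(b) applies.
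\end{proof}

We turn to $6$-cycles. On a $6$-cycle, Lemma~\ref{girth5} gives $w_i\not\sim w_{i+1}$ and $w_i\notin\{w_{i+1},w_{i+2}\}$.

\begin{lemma}\label{hex}
Let $v_1\ldots v_6$ be a $6$-cycle.
\begin{enumerate}
\item[(a)] If $\{w_1,w_2,w_4,w_5\}$ is independent, then $w_1=w_4$ and $w_2=w_5$.
\item[(b)] Suppose that $\{w_1,w_4,w_5\}$ is independent and $N(w_2)=\{v_2,w_5,z\}$. Then either $z=w_6$, or $z\sim w_1$ and $w_1\ne w_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{cycle} with $X=\{v_3,v_6\}$.

Suppose that (b) fails. The set $J_0=\{v_3,v_6,w_1,w_4,w_5\}$ is independent. By Lemma~\ref{girth5} and $z\ne w_6$, the vertex $z$ is adjacent to none of $v_3,v_6,w_5$. So either $z\sim w_4$, in which case we let $J=J_0$, or $z$ has no neighbour in $J_0$, in which case we let $J=J_0\cup\{z\}$. Apply $(*)$ with $F=\{v_1,v_2,v_4,v_5,w_2\}$. We have
\[
|R(v_4)|\le5,\qquad |R(v_5)|\le5,\qquad R(v_2)\subseteq\{v_1,v_4,w_2,w_3,z\}.
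\]

We claim that $v_2\notin K$. This is clear if $z\in J$. Suppose that $z\sim w_4$ and $v_2\in K$. Then $v_4\in K$, hence $v_5\in K$, and $v_2,v_4$ are low. Also $v_5\notin R(v_2)$, while $w_3,z\in R(v_4)$ and $v_1,v_4,w_2\in R(v_5)$. This contradicts Lemma~\ref{critical}(c) with $(p,q,t)=(v_4,v_2,v_5)$.

From $v_2\notin K$ we get $v_4\notin K$ and then $v_5\notin K$. Both $R(v_1)$ and $R(w_2)$ contain $v_2$ and $v_5$, so $v_1,w_2\notin K$. Thus $K\cap F=\emptyset$, a contradiction.
\end{proof}

\begin{lemma}\label{distinct}
For every $6$-cycle, $w_1,\ldots,w_6$ are distinct. Consequently, no path on three vertices lies on two $5$-cycles.
\end{lemma}

\begin{proof}
Suppose that $w_1=w_4$. This vertex is adjacent to none of $w_2,w_3,w_5,w_6$. If $w_2=w_5$ and $w_3=w_6$, we have an induced $P^-$. So by symmetry $w_2\ne w_5$, and Lemma~\ref{hex}(a) gives $w_2\sim w_5$. Lemma~\ref{hex}(b) gives $w_2\sim w_6$ and, after shifting the indices by three, $w_5\sim w_3$. By Lemma~\ref{girth5}, $w_3$ and $w_6$ are then distinct and nonadjacent. This contradicts Lemma~\ref{hex}(a) for the set $\{w_3,w_4,w_6,w_1\}$.

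If two $5$-cycles contain a path $abc$, then their other $a$--$c$ paths are internally disjoint by Lemma~\ref{girth5}. These paths form a $6$-cycle on which $a$ and $c$ have the same outside neighbour $b$, which we have just excluded.
\end{proof}

\begin{lemma}\label{skip}
For every $6$-cycle and every $i$, we have $w_i\not\sim w_{i+2}$.
\end{lemma}

\begin{proof}
Suppose that $w_1\sim w_3$.

We first show that the path $w_3v_3v_4$ lies on a $5$-cycle. If not, apply $(*)$ with $F=\{w_3,v_3,v_4\}$ and $J=N(F)$, which contains $w_1,v_2,v_5$. Then $|R(v_3)|\le4$, so $v_3\notin K$. Consider the $4$-cycle $w_3v_4v_6v_1$ of $G^2-I$. Each of its vertices $v$ satisfies $|R(v)\setminus\{v_3\}|\le5$. Indeed, $v_3\in R(v)$ for $v\in\{w_3,v_4,v_1\}$, and $S(v_6,v_1)=\{v_1\}$. Since $w_3$ or $v_4$ lies in $K$, all four are low vertices of $K$. But $v_1$ and $v_4$ are at distance three by Lemma~\ref{distinct}, contrary to Lemma~\ref{critical}(b).

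Next we show that $w_1\not\sim w_5$. Suppose that $w_1\sim w_5$. Then $w_3$ is adjacent to neither $w_5$ nor $v_6$, so the $5$-cycle just found does not use the edge $v_4v_5$. It therefore contains the path $w_3v_3v_4w_4$. The same argument applies to the $6$-cycle $w_1w_3v_3v_4v_5w_5$, with $v_1,v_2,v_6$ in the roles of $w_1,w_3,w_5$, and yields a $5$-cycle containing $v_2v_3v_4w_4$. So $v_3v_4w_4$ lies on two $5$-cycles, contrary to Lemma~\ref{distinct}. Hence $w_1\not\sim w_5$, and by symmetry $w_3\not\sim w_5$.

It follows that $J=N(\{w_1,w_3\})\cup\{v_5\}$ is independent. Apply $(*)$ with $F=\{v_2,v_4,v_6,w_1,w_3\}$. The vertices $w_1$ and $v_4$ are nonadjacent. They have no common neighbour, since otherwise $w_1w_3v_3$ would lie on two $5$-cycles. The same holds for $w_3$ and $v_6$. So $G^2[F]$ consists of the induced $4$-cycle $w_1w_3v_4v_6$ and the vertex $v_2$ joined to all of it. Since $|R(w_1)|,|R(w_3)|\le5$, Lemma~\ref{critical}(d) gives lists from which $G^2[F]$ cannot be colored, and we may shrink them so that
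\[
|L(v_2)|=|L(w_1)|=|L(w_3)|=3,\qquad |L(v_4)|=|L(v_6)|=2.
\]
Give $v_6$ a color $\alpha$ with $L(w_1)\setminus L(w_3)\ne\{\alpha\}$. Then color $v_4$ and $v_2$ greedily, say with $\beta$ and $\gamma$. The coloring extends to $w_1,w_3$ unless $L(w_1)=\{\alpha,\gamma,\delta\}$ and $L(w_3)=\{\beta,\gamma,\delta\}$ for some $\delta$. The choice of $\alpha$ excludes this, a contradiction.
\end{proof}

\begin{lemma}\label{no6}
$G$ has no $6$-cycle.
\end{lemma}

\begin{proof}
Let $v_1\ldots v_6$ be a $6$-cycle. The $w_i$ are distinct, and the only possible edges among them are the edges $w_iw_{i+3}$. Suppose that $w_1\not\sim w_4$. Lemma~\ref{hex}(a) gives $w_2\sim w_5$. As $w_2\not\sim w_6$, Lemma~\ref{hex}(b) shows that the third neighbour of $w_2$ is adjacent to $w_1$. This contradicts Lemma~\ref{skip} for the $6$-cycle $v_1v_2w_2w_5v_5v_6$.

Thus, on every $6$-cycle, the outside neighbours of opposite vertices are adjacent. Write $N(w_1)=\{v_1,w_4,z\}$, and note that $z$ is none of the $v_i$ or $w_i$. The $6$-cycles $v_1v_2v_3v_4w_4w_1$ and $v_1v_6v_5v_4w_4w_1$ give $z\sim w_3$ and $z\sim w_5$. Now $z$ and the vertices $v_i,w_i$ induce $H^-$, with $v_1,v_3,v_5,z$ as the vertices $c_j$ and $w_2,w_4,w_6$ as the vertices $x_j$. This contradicts Lemma~\ref{exceptional}.
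\end{proof}

\begin{lemma}\label{disjoint}
Any two $5$-cycles of $G$ are vertex-disjoint.
\end{lemma}

\begin{proof}
Two $5$-cycles that meet share an edge, as $G$ is cubic. By Lemmas~\ref{girth5} and~\ref{distinct}, their union is an $8$-cycle $v_1\ldots v_8$ with the chord $v_1v_5$. There is no other chord, since it would create a cycle of length $3$, $4$ or $6$. Let
\[
J=N(\{v_2,v_3\})\cup N(\{v_5,v_6\})=\{v_1,v_4,w_2,w_3\}\cup\{v_1,v_4,v_7,w_6\}.
\]
An edge from $\{w_2,w_3\}$ to $\{v_7,w_6\}$ would lie on a $6$-cycle through $v_2v_1v_5v_6$ or $v_3v_4v_5v_6$. So $J$ is independent, and we apply $(*)$ with $F=\{v_2,v_3,v_5,v_6,v_8\}$.

Each of the pairs $\{v_2,v_6\}$, $\{v_3,v_6\}$, $\{v_3,v_8\}$ is joined by a path of length four within $\{v_1,\ldots,v_8\}$, so by Lemma~\ref{no6} it has no common neighbour. Hence $G^2[F]$ consists of the induced path $v_3v_2v_8v_6$ and the vertex $v_5$ joined to all of it. Every $v\in F\setminus\{v_8\}$ has $|R(v)|\le5$. Lemma~\ref{critical}(d) gives lists from which $G^2[F]$ cannot be colored, and we may shrink them so that
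\[
|L(v_5)|=4,\qquad |L(v_2)|=3,\qquad |L(v_3)|=|L(v_6)|=|L(v_8)|=2.
\]
Give $v_8$ a color $\alpha$ with $L(v_2)\setminus\{\alpha\}\ne L(v_3)$, and then color $v_6$. Each of $v_2,v_3,v_5$ still has at least two available colors, and the available sets of $v_2$ and $v_3$ differ. By Hall's theorem the coloring extends, a contradiction.
\end{proof}

\begin{lemma}\label{no57}
$G$ has no $7$-cycle and no $5$-cycle.
\end{lemma}

\begin{proof}
Let $v_1\ldots v_7$ be a $7$-cycle. By Lemmas~\ref{girth5} and~\ref{no6}, the $w_i$ are distinct, and every edge among them has the form $w_{i-1}w_{i+1}$. Such an edge puts $v_{i-1}v_iv_{i+1}$ on a $5$-cycle. By Lemma~\ref{disjoint}, we may rotate the indices so that this happens only for $i\in\{1,4\}$, if at all. Then $\{v_3,v_7,w_1,w_2,w_4,w_5,w_6\}$ is independent. Lemma~\ref{cycle} with $X=\{v_3,v_7\}$ says that $v_1$ and $v_4$ are at distance at most two, which is false.

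Now let $v_1\ldots v_5$ be a $5$-cycle. By Lemma~\ref{disjoint}, $w_2\not\sim w_4$ and the path $v_1v_2w_2$ lies on no $5$-cycle. So the sets $N(\{v_1,v_2,w_2\})$ and $N(\{v_4,w_4\})$ are independent, and both contain $v_3$ and $v_5$. An edge in their union $J$ would join a vertex of $N(w_4)\setminus\{v_4\}$ to $w_1$ or to a vertex of $N(w_2)\setminus\{v_2\}$, and would lie on a cycle of length six or seven. Hence $J$ is independent.

Apply $(*)$ with $F=\{v_1,v_2,w_2,v_4,w_4\}$. We have $|R(v_2)|\le4$ and $|R(v_4)|,|R(w_4)|\le5$. So, in turn, $v_2$, $v_4$ and $w_4$ are not in $K$. Next $v_1\notin K$ because $v_2,v_4\in R(v_1)$, and $w_2\notin K$ because $v_1,v_2\in R(w_2)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{seed}]
Let $Z=v_1\ldots v_g$ be a shortest cycle. By Lemmas~\ref{girth5}, \ref{no6} and~\ref{no57}, $g\ge8$. The $w_i$ are distinct and pairwise nonadjacent, since otherwise there is a cycle of length at most $g/2+3<g$. As $g$ is a sum of at least two terms from $\{3,4\}$, there is a set $X$ satisfying all hypotheses of Lemma~\ref{cycle}. The first vertices of two consecutive paths of $Z-X$ are at distance three or four along $Z$. By that lemma they are at distance at most two in $G$. This gives a cycle of length at most six, a contradiction.
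\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

By Lemma~\ref{seed}, we can choose an inclusion-maximal safe set $J\ne\emptyset$. Put $W=N(J)$ and $U=V(G)\setminus(J\cup W)$. We determine the structure of $G[U]$ in three claims, and then extend $J$ to a suitable maximal independent set.

\begin{claim}\label{tight}
Let $I\supseteq J$ be a maximal independent set, let $K$ be a critical set of $I$, and let $y\in K$ have a neighbour $x\in J$. Then $y$ is low, $y$ has two further neighbours $a,b\notin J$, and $S(y,a),S(y,b)$ are disjoint $2$-element subsets of $K$.
\end{claim}

\begin{proof}
As $J$ is safe, $|S(y,u)\cap K|\le1$ for each neighbour $u\in J$ of $y$. The claim follows from~\eqref{branch} and $|R(y)\cap K|\ge5$.
\end{proof}

\begin{claim}\label{partner}
Let $c\in U$ have a neighbour $y\in W$. Then $c$ has degree three, $y$ has a second neighbour $t\in U$, and $N(c)\cap N[t]=\{y\}$.
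\end{claim}

\begin{proof}
The set $J\cup\{c\}$ is independent but not safe. Since $J$ is safe, there are a maximal independent set $I\supseteq J\cup\{c\}$ and a critical set $K$ of $I$ such that $c$ has three neighbours in $K$. In particular $y\in K$. By Claim~\ref{tight}, $N(y)=\{x,c,t\}$ with $x\in J$ and $t\notin J$.

If $t\in W$, then $t\in S(y,t)\subseteq K$. But $S(t,y)=\{y\}$, contrary to Claim~\ref{tight} applied to $t$. So $t\in U$. Finally, a vertex of $N(c)\cap N[t]$ other than $y$ would lie in both $S(y,c)$ and $S(y,t)$, which are disjoint.
\end{proof}

We call $t$ the \emph{partner of $c$ through $y$}. This relation is symmetric. By Claim~\ref{partner}, partners of $c$ through different vertices are distinct, and a partner of $c$ is neither equal nor adjacent to a neighbour of $c$ in $U$.

\begin{claim}\label{grow}
If $c\in U$ has neighbours in both $U$ and $W$, then it has exactly one neighbour in $U$, and its two partners are adjacent.
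\end{claim}

\begin{proof}
Suppose not. In each case below we define a set $J'\supsetneq J$, which is independent by the preceding remark. Let $I\supseteq J'$ be any maximal independent set and let $K$ be any critical set of $I$. We show that each vertex of $J'\setminus J$ has a neighbour outside $K$. Then $J'$ is safe, contrary to the choice of $J$.

\textbf{Case 1:} $N(c)=\{y,p,q\}$ with $y\in W$ and $p,q\in U$. Let $t$ be the partner of $c$ through $y$.

\textbf{Case 1.1:} $p\not\sim q$. Let $J'=J\cup\{p,q,t\}$. Then $S(y,c)=\{c\}$, so $y\notin K$ by Claim~\ref{tight}. Since $S(c,y)=\{y\}$, we get $|R(c)\cap K|\le4$, so $c\notin K$.

\textbf{Case 1.2:} $p\sim q$. Let $J'=J\cup\{p,t\}$. The set $R(c)$ can contain only $y$, $q$, and the neighbours of $p$ and $q$ off the triangle $cpq$. So $|R(c)|\le4$ and $c\notin K$. As $c\in S(y,c)$, Claim~\ref{tight} gives $y\notin K$.

\textbf{Case 2:} $N(c)=\{y,y',p\}$ with $y,y'\in W$ and $p\in U$, and the partners $t,t'$ of $c$ are nonadjacent. Let $J'=J\cup\{p,t,t'\}$. Then $|R(c)|\le4$, so $c\notin K$. Claim~\ref{tight} gives $y,y'\notin K$.
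\end{proof}

Let $c$ be as in Claim~\ref{grow}, with neighbour $p\in U$ and partners $t,t'$. Claim~\ref{grow} also applies to $t$. One partner of $t$ is $c$, so the other is a neighbour of $c$ in $U$, namely $p$. Likewise $p$ is a partner of $t'$. In particular Claim~\ref{grow} applies to $p$, and we conclude that
\begin{equation}\label{pairs}
\text{$cp$ and $tt'$ are components of $G[U]$, and each of $c,p$ is a partner of each of $t,t'$.}
\end{equation}
Since $G$ is connected and $J\ne\emptyset$, every component of $G[U]$ has a vertex with a neighbour in $W$. So every component is a single vertex or an edge as in~\eqref{pairs}.

Let $I$ consist of $J$ and one vertex from each component of $G[U]$. This is a maximal independent set. Let $K$ be a critical set of $I$. The vertices of $K\cap W$ are low by Claim~\ref{tight}. If $c\in K\cap U$, then by~\eqref{pairs} it has a partner in $I$, say through $y$. Then $S(c,y)=\{y\}$, so $c$ is low as well. Thus $G^2[K]$ is $5$-regular, and it is connected by the minimality of $K$. By Theorem~\ref{brooks}, it is a complete graph on six vertices. We finish by finding an induced $P^-$ or $H^-$.

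\textbf{Case 1:} $K$ contains a vertex $c\in U$. Use the notation of~\eqref{pairs}, with $p,t\in I$. Let $y,y',z,z'\in W$ be the common neighbours of the pairs $\{c,t\}$, $\{c,t'\}$, $\{p,t\}$, $\{p,t'\}$ respectively. They are distinct, since each has only two neighbours in $U$. We have $R(c)=\{y,y',t',z,z'\}$, so $K=\{c,t',y,y',z,z'\}$.

The vertex $z'$ lies in $R(y)$, but not in $S(y,c)=\{c,y'\}$ or $S(y,t)=\{t',z\}$. So $z'$ is adjacent to the neighbour $x\in J$ of $y$. The opposite pairs of the $6$-cycle $ycpz't't$ now have the common neighbours $x$, $y'$ and $z$. Since $J$ is safe, $x$ is adjacent to neither $y'$ nor $z$. Also $y'\not\sim z$, since all neighbours of $y'$ lie in $J\cup U$. These nine vertices induce $P^-$.

\textbf{Case 2:} $K\subseteq W$. By Claims~\ref{tight} and~\ref{partner}, each $y\in K$ has one neighbour in $J$, and its other neighbours $a,b$ lie either both in $W$ or both in $U$. We say that $y$ has \emph{type $W$} or \emph{type $U$} accordingly. Recall that $S(y,a)\cup S(y,b)$ consists of four vertices of $K$.

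If $y$ has type $W$, then $S(y,a)$ consists of $a$ and a neighbour of $a$. These are adjacent vertices of $K$, so both have type $W$. If $y$ has type $U$, then $a\notin K$, so $S(y,a)$ consists of two neighbours of $a$, and both have type $U$. The same holds for $b$. Hence a type that occurs is shared by at least five vertices, and so all six vertices of $K$ have the same type. Moreover, the one vertex of $K\setminus\{y\}$ outside $S(y,a)\cup S(y,b)$ is adjacent to the neighbour of $y$ in $J$.

\textbf{Case 2.1:} The type is $W$. Then $G[K]$ is $2$-regular and each of its components has at least five vertices, so it is a $6$-cycle. Each opposite pair has a common neighbour in $J$. These three vertices of $J$ are pairwise nonadjacent, and they are distinct because $J$ is safe. Together with $K$ they induce $P^-$.

\textbf{Case 2.2:} The type is $U$. There are twelve edges from $K$ to $U$, and a vertex of $U$ with one neighbour in $K$ has three. So exactly four vertices $c_1,\ldots,c_4$ of $U$ have neighbours in $K$. By Claim~\ref{partner}, no two of them have two common neighbours. Hence we can write $K=\{y_{ij}:1\le i<j\le4\}$, where $y_{ij}$ is adjacent to $c_i$ and $c_j$. Each of the pairs $\{y_{12},y_{34}\}$, $\{y_{13},y_{24}\}$, $\{y_{14},y_{23}\}$ has a common neighbour in $J$. As before, these three vertices are distinct and pairwise nonadjacent, and we obtain an induced $H^-$.

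Every case contradicts Lemma~\ref{exceptional}. So there is no counterexample, and Theorem~\ref{main} follows.\hfill$\Box$

\section{Concluding Remarks}

Most of the proof works for list colorings of $G^2-I$. The steps that need a common palette are Lemma~\ref{exceptional} and Lemma~\ref{critical}(c). This suggests the following strengthening, which we leave open.

\begin{question}
Does every connected subcubic graph $G$ other than the Petersen graph have an independent set $I$ such that $G^2-I$ is $5$-choosable?
\end{question}

\begin{thebibliography}{99}

\bibitem{B} R. L. Brooks, On colouring the nodes of a network, \emph{Proc. Cambridge Philos. Soc.} 37 (1941), 194--197.

\bibitem{CK} D. W. Cranston and S.-J. Kim, List-coloring the square of a subcubic graph, \emph{J. Graph Theory} 57 (2008), 65--87.

\bibitem{Ga} T. Gallai, Kritische Graphen I, \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 8 (1963), 165--192.

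\bibitem{GT} N. Gastineau and O. Togni, $S$-packing colorings of cubic graphs, \emph{Discrete Math.} 339 (2016), 2461--2470.

\bibitem{GHHHR} W. Goddard, S. M. Hedetniemi, S. T. Hedetniemi, J. M. Harris, and D. F. Rall, Broadcast chromatic numbers of graphs, \emph{Ars Combin.} 86 (2008), 33--49.

\bibitem{GX} W. Goddard and H. Xu, The $S$-packing chromatic number of a graph, \emph{Discuss. Math. Graph Theory} 32 (2012), 795--806.

\bibitem{HJT} S. G. Hartke, S. Jahanbekam, and B. Thomas, The chromatic number of the square of subcubic planar graphs, arXiv:1604.06504.

\bibitem{HLW} X. Hou, X. Liu, and X. Wang, Every connected subcubic graph except the Petersen graph is packing $(1,1,2,2)$-colorable, arXiv:2603.23434.

\bibitem{LW} X. Liu and Y. Wang, Partition subcubic planar graphs into independent sets, arXiv:2408.12189.

\bibitem{LZZ} X. Liu, X. Zhang, and Y. Zhang, Every subcubic graph is packing $(1,1,2,2,3)$-colorable, arXiv:2404.09337.

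\bibitem{MT} M. Mortada and O. Togni, Further results and questions on $S$-packing coloring of subcubic graphs, arXiv:2407.07424.

\bibitem{TT} B. Tarhini and O. Togni, $S$-packing coloring of cubic Halin graphs, \emph{Discrete Appl. Math.} 349 (2024), 53--58.

\bibitem{T} C. Thomassen, The square of a planar cubic graph is $7$-colorable, \emph{J. Combin. Theory Ser. B} 128 (2018), 192--218.

\end{thebibliography}

\end{document}
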